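\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title[A further extension of a supercongruence]
{A further extension of a supercongruence of Long and Ramakrishna}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Liu and Schlosser extended a supercongruence of Long and Ramakrishna to a
family indexed by an integer $r\leqslant1$. We prove a congruence modulo
$(pN)^6$ for the same sums truncated at any multiple $pN$ of a prime
$p\geqslant 7$, for both classes of $p$ modulo $3$, together with a
counterpart for $r\geqslant2$. The case $N=1$ settles their second conjecture,
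previously known modulo $p^5$. The exponent $6$ is optimal for every
$p\geqslant 11$. We also treat their sums of fifth powers for all four classes
of $p$ modulo $5$, and sums of $d$-th powers modulo $p^4$.
\end{abstract}

\maketitle

\section{Introduction}
For $k\geqslant0$ write $(x)_k=x(x+1)\cdots(x+k-1)$ and $(x)_{-k}=1/(x-k)_k$.
Let $\Gamma_p$ be Morita's $p$-adic Gamma function and $v_p$ the $p$-adic
order. A congruence modulo an integer $A$ means that the difference of its two
sides lies in $A\Z_p$. Strengthening Van Hamme's conjecture
\cite[(D.2)]{Hamme}, Long and Ramakrishna \cite[Theorem~2]{LR} showed that
\begin{equation}\label{eq:LR}
\sum_{k=0}^{p-1}(6k+1)\frac{(\frac13)_k^6}{k!^6}\equiv
\begin{cases}
-p\,\Gamma_p(\frac13)^9 \pmod{p^6},&\text{if $p\equiv1\pmod 6$},\\[4pt]
-\frac{10}{27}p^4\,\Gamma_p(\frac13)^9 \pmod{p^6},&\text{if $p\equiv5\pmod 6$}.
\end{cases}
\end{equation}
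Guo, Liu and Schlosser \cite{GLS} introduced a parameter into \eqref{eq:LR}.
For an integer $r\leqslant1$ not divisible by $3$, put
\[
R_r=\sum_{k=0}^{1-r}\frac{(r-1)_k(\frac r3)_k^3}{k!\,(\frac{2r}3)_k^3}.
\]
Once the Gamma quotients are simplified, their Conjectures 1 and 2 read
\begin{align}
\sum_{k=0}^{p-1}(6k+r)\frac{(\frac r3)_k^6}{k!^6}
&\equiv(-1)^r\frac{10p^4}{27}\,
\frac{\Gamma_p(\frac r3)^6}{\Gamma_p(\frac{2r}3)^3}\,R_r\pmod{p^6},
\label{eq:C1}\\
\sum_{k=0}^{p-1}(6k+r)\frac{(\frac r3)_k^6}{k!^6}
&\equiv(-1)^{r+1}p\,
\frac{\Gamma_p(\frac r3)^6}{\Gamma_p(\frac{2r}3)^3}\,R_r\pmod{p^6}.
\label{eq:C2}
\end{align}
In \eqref{eq:C1} the prime satisfies $p\equiv-r\pmod3$ and
$p\geqslant\max(5,3-r)$. In \eqref{eq:C2} it satisfies $p\equiv r\pmod 3$ and
$p\geqslant\max(7,3-2r)$. Theorem~2 of \cite{GLS} is \eqref{eq:C1} modulo
$p^5$, and Wang \cite{Wang} later proved \eqref{eq:C1} in full. Xia and Wang
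\cite{XW} proved \eqref{eq:C2} modulo $p^5$ and left the modulus $p^6$ open.

Our first aim is a single congruence that covers both classes of primes, all
truncations at multiples of $p$, and also $r\geqslant2$. Let $B_l(x)$ be the
Bernoulli polynomials, and define $c_l(d,\alpha)$ by
\begin{equation}\label{eq:c}
\sum_{l\geqslant0}c_l(d,\alpha)x^l
=\exp\Bigl(-d\sum_{l\geqslant1}\frac{B_{2l+1}(\alpha/2)}{l(2l+1)}x^l\Bigr),
\end{equation}
with $c_l(d,\alpha)=0$ for $l<0$. For $r\leqslant1$ let $P_r(k)=6k+r$, and for
$r\geqslant2$ let
\[
P_r(k)=(6k+r)\Bigl(c_{r-2}(6,\tfrac r3)\,(k+\tfrac r6)^2
-c_{r-1}(6,\tfrac r3)\Bigr),
\qquad R_r=\frac{(-1)^r(1-\frac r3)_{r-1}^3}{(r-1)!}.
\]
For instance, $P_2(k)=\frac1{27}(6k+2)(27k^2+18k+5)$ and $R_2=\frac1{27}$. Set
\[
S_r(N)=\sum_{k=0}^{N-1}P_r(k)\frac{(\frac r3)_k^6}{k!^6}.
\]

\begin{theorem}\label{thm:1}
Let $p\geqslant7$ be a prime, $r$ an integer and $s\in\{1,2\}$. Suppose that
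$n=(sp-r)/3$ is an integer with $0\leqslant n\leqslant p-1$. Then, for every
$N\geqslant1$,
\begin{equation}\label{eq:thm1}
S_r(pN)\equiv(-1)^n\,\theta\,
\frac{\Gamma_p(\frac r3)^6}{\Gamma_p(\frac{2r}3)^3}\,
\frac{R_r}{R_s}\,S_s(N)\pmod{(pN)^6},
\end{equation}
where $\theta=p$ if $2n<p$, and $\theta=(-1)^sp^4/27$ if $2n>p$.
\end{theorem}

Note that $S_1(1)/R_1=1$ and $S_2(1)/R_2=10$. Thus for $N=1$ and
$r\leqslant1$, the case $s=2$ is Wang's theorem \eqref{eq:C1} for
$p\geqslant7$, and the case $s=1$ is the following statement.

\begin{corollary}
The conjecture \eqref{eq:C2} is true. For primes $p\geqslant7$ with
$p\equiv r\pmod3$ and $(3-r)/2\leqslant p<3-2r$, it holds after its right-hand
side is multiplied by $-p^3/27$.
\end{corollary}

Theorem~\ref{thm:1} can also be iterated. For example, if $p\geqslant11$ and
$p\equiv2\pmod3$, the cases $r=1$ and $r=2$ combine to give
\[
S_1(p^2N)\equiv-p^5S_1(N)\pmod{p^{10}N^6}.
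\]
Congruences of this kind for $r=1$, with other truncations, were predicted by
Swisher \cite[(D.3)]{Swisher}.

Our second aim is the corresponding extension of \cite[Theorem~1]{GLS}, which
says that the sum below vanishes modulo $p^4$ when $s=3$ and $N=1$.

\begin{theorem}\label{thm:2}
Let $p\geqslant7$ be a prime, $r\leqslant1$ an odd integer and
$s\in\{1,2,3,4\}$. Suppose that $n=(sp-r)/5$ is an integer with $n<p$ and
$(4-s)n<p$. Then, for every $N\geqslant1$,
\begin{equation}\label{eq:thm2}
\sum_{k=0}^{pN-1}(10k+r)\frac{(\frac r5)_k^5}{k!^5}
\equiv H_rT_r\sum_{k=0}^{N-1}V_s(k)\frac{(\frac s5)_k^5}{k!^5}\pmod{(pN)^5},
\end{equation}
where
\[
H_r=\frac{\Gamma_p(\frac r5)^4}{\Gamma_p(\frac{2r}5)^2\,
\Gamma_p(\frac{5+3r}{10})\,\Gamma_p(\frac{5-r}{10})^3},\qquad
T_r=\sum_{k=0}^{(1-r)/2}\frac{(\frac{r-1}2)_k(\frac r5)_k^3}
{k!\,(\frac{2r}5)_k^2(\frac{5+3r}{10})_k},
\]
and
\begin{align*}
V_1(k)&=p(10k+1),&V_2(k)&=10,\\
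V_3(k)&=\tfrac1{25}p^4(10k+3)(25k^2+15k+4),&V_4(k)&=2p^3(5k^2+4k+1).
\end{align*}
\end{theorem}

For $N=1$, the case $s=3$ is due to Wang \cite{Wang} and the case $s=1$ to Xia
and Wang \cite{XW}. The other two classes of primes, and the cases $N>1$,
appear to be new.

The third result keeps the linear weight while allowing larger positive $r$,
and it holds for every exponent $d\geqslant4$.

\begin{theorem}\label{thm:3}
Let $d\geqslant4$ and let $p>d$ be a prime. Let $r$ be an integer with
$r\equiv d\pmod2$, $r\equiv-2p\pmod d$ and $d-2p\leqslant r\leqslant2p$. Then
\begin{equation}\label{eq:thm3}
\sum_{k=0}^{p-1}(2dk+r)\frac{(\frac rd)_k^d}{k!^d}\equiv
\frac{(-1)^d(d-2)\,p}{\Gamma_p(\frac rd)^d}\,
c_{(r-d+2)/2}\bigl(d,\tfrac rd\bigr)\pmod{p^4}.
\end{equation}
\end{theorem}

The right-hand side is zero for $r<d-2$. For this vanishing, see \cite{GLS}
when $d=5$, and Guo and Schlosser \cite{GS} when $d$ is even.

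The only hypergeometric identity we need is Liu's transformation
\cite[Lemma~2.6]{Liu}, which was also used in \cite{GLS,Wang}. Let $m,M$ be
non-negative integers, $u=u_1+u_2+u_3$ and $w_i=u-u_i+1-m-t$. In the standard
notation,
\begin{align}
&{}_7F_6\!\left[\begin{matrix}
t,\ 1+\frac t2,\ -M,\ t-u_1,\ t-u_2,\ t-u_3,\ 1-t-m+M+u\\[3pt]
\frac t2,\ 1+t+M,\ 1+u_1,\ 1+u_2,\ 1+u_3,\ 2t+m-M-u
\end{matrix};1\right]\notag\\
&\quad=\frac{(1+t)_M(w_1)_M(w_2)_M(w_3)_M}
{(u+1-m-2t)_M(1+u_1)_M(1+u_2)_M(1+u_3)_M}\notag\\
&\qquad\times{}_4F_3\!\left[\begin{matrix}
-m,\ -M,\ u+1-m-2t,\ u+1+M-m-t\\[3pt] w_1,\ w_2,\ w_3
\end{matrix};1\right].\label{eq:Liu}
\end{align}
The facts about $\Gamma_p$ that we use are gathered in two lemmas.

\begin{lemma}[{see \cite[Chapter~7, Section~1]{Robert}}]\label{lem:1}
Let $p$ be an odd prime and $x\in\Z_p$. The function
$\Gamma_p:\Z_p\to\Z_p^\times$ is continuous, with $\Gamma_p(0)=1$ and
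$\Gamma_p(p\Z_p)\subset1+p\Z_p$. The quotient $\Gamma_p(x+1)/\Gamma_p(x)$ is
$-x$ if $p\nmid x$, and $-1$ otherwise. Moreover,
\begin{equation}\label{eq:refl}
\Gamma_p(x)\Gamma_p(1-x)=(-1)^{\langle x\rangle},
\end{equation}
where $\langle x\rangle\in\{1,\dots,p\}$ is congruent to $x$ modulo $p$.
For $x\in p\Z_p$,
\begin{equation}\label{eq:log}
\log\Gamma_p(x)=\mu_0x-\sum_{l\geqslant1}\frac{\mu_l\,x^{2l+1}}{2l(2l+1)},
\end{equation}
where $\mu_0$ is a constant and, for $l\geqslant1$, $\mu_l$ is the Volkenborn
integral $\int_{\Z_p^\times}t^{-2l}\,dt$.
\end{lemma}

Expanding $t^{-2l}$ on each residue class and using $pB_i(0)\in\Z_p$ gives
$\mu_l\in\frac1p\sum_{t=1}^{p-1}t^{-2l}+\Z_p$. Hence
\begin{equation}\label{eq:mu}
p\mu_l\in\Z_p\quad(l\geqslant1),\qquad\mu_l\in\Z_p\quad(2\leqslant2l<p-1).
\end{equation}

For $x,x'\in\Z_p$ such that $\ell=px'-x$ is an integer, put
\[
\gamma(x,x')=p^{-h}(x')_{-h}\,\Gamma_p(x),\qquad h=\lfloor\ell/p\rfloor.
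\]
Up to normalization, this is the two-variable Gamma function of Dwork
\cite{Dwork}. For $h=-1,0,1$ it equals $px'\Gamma_p(x)$, $\Gamma_p(x)$ and
$\Gamma_p(x)/(p(x'-1))$, respectively.

\begin{lemma}\label{lem:2}
Let $M,M'$ be integers. Whenever no denominator vanishes,
\[
(x)_M\,\gamma(x,x')=(-1)^Mp^{M'}(x')_{M'}\,\gamma(x+M,x'+M').
\]
\end{lemma}

\begin{proof}
For $x'\notin\Z$, the definition and Lemma~\ref{lem:1} give
$\gamma(x+1,x')=-x\gamma(x,x')$ and $\gamma(x,x'+1)=\gamma(x,x')/(px')$.
Iterate these two rules. The case $x'\in\Z$ follows by continuity, with $\ell$
fixed.
\end{proof}

As in \cite{LR,GLS,PTW}, we perturb the parameters so that the series
terminates. Here the perturbation is arbitrarily small, and it serves only to
identify one constant. The congruences themselves come from grouping the terms
in blocks of length $p$, in the spirit of Dwork's Frobenius \cite{Dwork}, and
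reducing the resulting $p$-adic power series modulo telescoping terms. For
polynomials, this reduction was applied to supercongruences by Hou, Mu and
Zeilberger \cite{HMZ}. Vanishing sums of residues, which we also use, play a
similar role in \cite{LTYZ}.

Section~\ref{sec:red} carries out the reduction. The three theorems are
derived from it in Sections~\ref{sec:1}--\ref{sec:3}. In
Section~\ref{sec:disc} we show that Theorem~\ref{thm:1} is sharp and say what
remains open.

\section{A reduction lemma}\label{sec:red}
For $\ba=(a_1,\dots,a_d)\in\Z_p^d$ define
\begin{gather*}
t_\ba(k)=\prod_{i=1}^d\frac{(a_1+a_i)_k}{(1+a_1-a_i)_k},\qquad
L_\ba(P;N)=\sum_{k=0}^{N-1}P(k+a_1)\,t_\ba(k),\\
(D_\ba g)(y)=g(y+\tfrac12)\prod_{i=1}^d(y+a_i)-g(y-\tfrac12)\prod_{i=1}^d(y-a_i).
\end{gather*}
Telescoping gives
\begin{equation}\label{eq:tel}
L_\ba(D_\ba g;N)=t_\ba(N)\,g(N+a_1-\tfrac12)\prod_{i=1}^d(N+a_1-a_i).
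\end{equation}
If $e=2\sum_ia_i$ is an integer, we also define a formal series in $1/y$,
\[
w_\ba(y)=y^{e-d}\exp\Bigl(-\sum_{i=1}^d\sum_{l\geqslant1}
\frac{B_{2l+1}(a_i)}{l(2l+1)\,y^{2l}}\Bigr).
\]
For a polynomial $P$, let $\rho_\ba(P)$ be the coefficient of $1/y$ in
$Pw_\ba$. By Stirling's series, $w_\ba$ is the asymptotic expansion of
$\prod_i\Gamma(y+a_i)/\Gamma(y+1-a_i)$ when the $a_i$ are rational. In
particular, it is the expansion at infinity of the rational function
\begin{equation}\label{eq:wrat}
w_\ba(y)=\prod_{i=1}^d(y+1-a_i)_{2a_i-1}\qquad\text{if all $2a_i\in\Z$}.
\end{equation}
For such $\ba$ the coefficients of $w_\ba$ lie in $\Z_p$, increasing $a_i$ by
$1$ multiplies $w_\ba$ by $y^2-a_i^2$, and
\begin{equation}\label{eq:exact}
w_\ba D_\ba g=F(y+1)-F(y),\qquad F(y)=w_\ba(y)g(y-\tfrac12)\prod_i(y-a_i).
\end{equation}
These $\ba$ are dense in the hyperplane $2\sum_i a_i=e$, and the coefficients
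of $w_\ba$ are polynomials in $\ba$. So the three properties hold on the whole
hyperplane, for polynomials $g$. By \eqref{eq:exact}, $\rho_\ba(D_\ba g)=0$.

We write $\Z_p\langle z\rangle$ and $\Q_p\langle z\rangle$ for the rings of
power series whose coefficients tend to $0$.

\begin{lemma}\label{lem:3}
Let $d\geqslant4$ and let $p>d$ be a prime. Let $n,\tau$ be integers with
$0\leqslant n\leqslant p-1$ and $1\leqslant\tau\leqslant\min(d-1,p-3)$. For
$\bb$ in $X=\{\bb\in\Z_p^d:2\sum_ib_i=\tau\}$ put
\[
a_i=pb_i-\frac n2,\qquad
W(y)=\prod_{i=1}^d\frac{\Gamma_p(y+a_i)}{\Gamma_p(y+1-a_i)}.
\]
Let $P\in\Z_p[y]$ be an odd polynomial of degree at most $d-2$ that depends
continuously on $\bb$. Then there is a polynomial $Q\in\Z_p[z]$ of degree at
most $d-2$, depending continuously on $\bb$, with the following properties.
\begin{enumerate}
\item[(i)] There is $g\in p^d\Z_p\langle z\rangle$ such that, if no $b_1-b_i$
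is a non-zero integer, then for all $N\geqslant1$,
\[
L_\ba(P;pN)=L_\bb(Q;N)+t_\bb(N)\,g(N+b_1-\tfrac12)\prod_i(N+b_1-b_i).
\]
\item[(ii)] The coefficient of $z^m$ in $Q$ is divisible by $p^m$. It is
divisible by $p^{m+1}$ if
\begin{equation}\label{eq:deg}
\deg P+(d-1-m)p\leqslant d(n+1)-2.
\end{equation}
\item[(iii)] $Q(-z)=-(-1)^{dn}Q(z)$.
\item[(iv)] $\rho_\bb(Q)=(-1)^{\tau+d(n+1)}p^{d-1-\tau}\rho_\ba(P)/W(a_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leqslant j\leqslant p-1$ and $z\in\Z_p$ put $y_j=pz+j-n/2$ and
\[
W_j(z)=\prod_i\frac{\gamma(y_j+a_i,z+b_i)}{\gamma(y_j+1-a_i,z+1-b_i)}
=\begin{cases}W(y_j),&j\leqslant n,\\
p^d\,W(y_j)\prod_i(z+b_i),&j>n.\end{cases}
\]
Let
\[
f(z)=\frac1{W(a_1)}\sum_{j=0}^{p-1}P(y_j)W_j(z).
\]
Under the hypothesis of (i), Lemma~\ref{lem:2} with $M=pK+j$ and $M'=K$ gives
$t_\ba(pK+j)=t_\bb(K)W_j(K+b_1)/W(a_1)$. Therefore
\begin{equation}\label{eq:block}
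L_\ba(P;pN)=L_\bb(f;N).
\end{equation}

\smallskip\noindent\emph{Step 1: the Taylor coefficients of $f$.}
By Lemmas~\ref{lem:1} and \ref{lem:2},
\begin{equation}\label{eq:Wj}
W_j(z)=(-1)^{d(n+1)}G(z)\prod_i\frac{(pz+pb_i)_{j-n}}{(pz-pb_i+1)_j},
\end{equation}
where $G(z)=\prod_i\Gamma_p(pz+pb_i)/\Gamma_p(pz-pb_i)$. From \eqref{eq:log}
we obtain $\log(G(z)/G(0))=\sum_{m\geqslant2}\eta_m(pz)^m/m!$. Here $\eta_m=0$
for odd $m$, while for even $m$,
\[
\eta_m=-2(m-2)!\sum_i\sum_{2l\geqslant m}\mu_l\binom{2l-1}{m-2}(pb_i)^{2l+1-m}.
\]
By \eqref{eq:mu}, every $\eta_m$ lies in $\Z_p$, and $p\mid\eta_m$ for
$m\leqslant p-2$. The derivatives of the exponential of a series are integral
polynomials in the derivatives of that series, times the exponential. Hence
\[
\frac{G(z)}{G(0)}=1+\sum_{m\geqslant1}\xi_m\frac{(pz)^m}{m!},\qquad
\xi_m\in\Z_p,\quad p\mid\xi_m\ \text{ for }m\leqslant p-2.
\]
By \eqref{eq:Wj}, $f(z)$ is a unit of $\Z_p$ times $G(z)\Phi(pz)$, where
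\[
\Phi(x)=\sum_{j=0}^{p-1}P(x+j-\tfrac n2)
\prod_i\frac{(x+pb_i)_{j-n}}{(x-pb_i+1)_j}\in\Z_p[[x]].
\]
So $f=\sum_mf_mz^m$, where each $f_m$ is continuous in $\bb$ and
\begin{equation}\label{eq:fm}
v_p(f_m)\geqslant m-v_p(m!).
\end{equation}
Moreover, for $m\leqslant d-1\leqslant p-2$, the number $f_m/p^m$ is congruent
modulo $p$ to a unit times the coefficient $\Phi_m$ of $x^m$ in $\Phi$.

Since $(x)_{j-n}(x+j-n)_{n+1}=x(x+1)_j$, over $\mathbb F_p$ we have
\[
\Phi(x)=x^d\sum_{j\in\mathbb F_p}U(x+j),\qquad
U(x)=\frac{P(x-n/2)}{(x-n)_{n+1}^d}.
\]
The poles of $U$ lie in $\mathbb F_p$ and have order at most $d<p$. Also
$x-x^p=(x-j)-(x-j)^p$ for each $j\in\mathbb F_p$. Thus, for $m\leqslant d-1$,
the reduction of $\Phi_m$ is the sum of the residues of
$U(x)(x-x^p)^{d-1-m}$ at all its finite poles. This sum vanishes if the
rational function has degree at most $-2$. Consequently
\begin{equation}\label{eq:gain}
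v_p(f_m)\geqslant m+1\qquad\text{if $m\leqslant d-1$ and \eqref{eq:deg} holds.}
\end{equation}
Condition \eqref{eq:deg} always holds for $m=d-1$, so
$v_p(f_{d-1})\geqslant d$.

\smallskip\noindent\emph{Step 2: proof of {\rm(i)} and {\rm(ii)}.}
The polynomial $D_\bb z^j\in\Z_p[z]$ has leading term $(j+\tau)z^{j+d-1}$.
So there is a unique decomposition $z^m=Q_m+D_\bb g_m$ into polynomials with
$\deg Q_m\leqslant d-2$, and it depends continuously on $\bb$. For
$m\leqslant d-2$ we have $Q_m=z^m$ and $g_m=0$. For $m\geqslant d-1$, both
$Q_m$ and $g_m$ become integral after multiplication by
\[
\delta_m=\tau(\tau+1)\cdots(m+\tau-d+1),
\]
which divides $m!$. We claim that
\begin{equation}\label{eq:est}
v_p(f_m/\delta_m)\geqslant d\qquad(m\geqslant d-1).
\end{equation}
For $m<p$ this follows from \eqref{eq:fm} and \eqref{eq:gain}. Let
$m\geqslant p$, and recall that $v_p(m!)\leqslant(m-1)/(p-1)$. If
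$p\geqslant d+2$, then
\[
v_p(f_m/\delta_m)\geqslant m-\frac{2m-2}{p-1}\geqslant p-2\geqslant d.
\]
If $p=d+1$, then $\tau\leqslant d-2$, so $\delta_m$ divides $(m-1)!$ and
\[
v_p(f_m/\delta_m)\geqslant m-\frac{2m-3}{p-1}>p-2=d-1.
\]
This proves \eqref{eq:est}. The same bounds show that $Q=\sum f_mQ_m$ and
$g=\sum f_mg_m$ converge uniformly in $\bb$. So $Q$ is continuous in $\bb$, and
\[
f=Q+D_\bb g,\qquad g\in p^d\Z_p\langle z\rangle,\qquad
Q\equiv\sum_{m=0}^{d-2}f_mz^m\pmod{p^d}.
\]
Now (i) follows from \eqref{eq:block} and \eqref{eq:tel}, and (ii) from
\eqref{eq:fm} and \eqref{eq:gain}.

\smallskip\noindent\emph{Step 3: proof of {\rm(iii)}.}
Let $\mathcal A$ be the Banach algebra of series $\sum\phi_mz^m$ over $\Q_p$
with $|\phi_m|_p\,p^{m/2}\to0$, normed by $\max_m|\phi_m|_p\,p^{m/2}$.
Polynomials are dense in $\mathcal A$, and $z\mapsto z\pm\frac12$ acts on it
isometrically. Since $v_p(m!)\leqslant m/4$, the map $\pi:z^m\mapsto Q_m$
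extends continuously to $\mathcal A$, and $f\in\mathcal A$. On polynomials,
$\pi D_\bb=0$. Also $\pi$ commutes with $z\mapsto-z$, because this substitution
preserves the image of $D_\bb$. By density, both facts hold on $\mathcal A$.

Write $f(z)=A(z)+h(z+\frac12)\prod_i(z+b_i)$, where
\begin{align*}
A(z)&=\frac1{W(a_1)}\sum_{j=0}^n(PW)\bigl(pz+j-\tfrac n2\bigr),\\
h(z)&=\frac{p^d}{W(a_1)}\sum_{j=n+1}^{p-1}(PW)\bigl(pz+j-\tfrac{p+n}2\bigr).
\end{align*}
Both functions lie in $\mathcal A$, by \eqref{eq:Wj}. Modulo $p$ we have
$y_j+a_i\equiv j-n$ and $y_j+1-a_i\equiv j+1$. So \eqref{eq:refl} gives
\[
\frac{W(-y_j)}{W(y_j)}=\begin{cases}(-1)^{dn},&j\leqslant n,\\
(-1)^{d(n+1)},&j>n.\end{cases}
\]
Put $\varepsilon=-(-1)^{dn}$. Reversing the two sums, we find
$A(-z)=\varepsilon A(z)$ and $h(-z)=(-1)^d\varepsilon h(z)$. Hence
\[
f-\tfrac12D_\bb h=A(z)+\tfrac12h(z+\tfrac12)\prod_i(z+b_i)
+\tfrac12h(z-\tfrac12)\prod_i(z-b_i)
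\]
is multiplied by $\varepsilon$ under $z\mapsto-z$. Its image under $\pi$ is
$Q$, which proves (iii).

\smallskip\noindent\emph{Step 4: proof of {\rm(iv)}.}
Both sides are continuous in $\bb$, so we may assume that all $2b_i$ are
integers. Then $w_\ba$ and $w_\bb$ are the rational functions
\eqref{eq:wrat}, and all their poles lie in $\Z_p$. Lemma~\ref{lem:2} with
$M=2a_i-1$ and $M'=2b_i-1$ gives
\[
W(a_1)\,w_\bb(z)f(z)=(-1)^{\tau+d(n+1)}p^{d-\tau}
\sum_{j=0}^{p-1}(Pw_\ba)\bigl(pz+j-\tfrac n2\bigr).
\]
Both sides are meromorphic on $\Z_p$ with finitely many poles. We sum their
residues over $\Z_p$. Such a sum is unchanged by $z\mapsto z+1$, and
\eqref{eq:exact} now holds for every $g\in\Q_p\langle z\rangle$. So
$w_\bb D_\bb g$ contributes nothing, and the left-hand side gives
$W(a_1)\rho_\bb(Q)$. Each pole of $Pw_\ba$ equals $pz+j-n/2$ for exactly one
pair $(z,j)$, and the change of variable divides its residue by $p$. So the
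sum over $j$ gives $\rho_\ba(P)/p$, and (iv) follows.
\end{proof}

Put $\beta=\tau/d$ and $\alpha=p\beta-n$. We call
$\bb=(\beta/2,\dots,\beta/2)$ the \emph{centre} of $X$. At this point all
$a_i$ equal $\alpha/2$, and $t_\bb(N)=(\beta)_N^d/N!^d\in\Z_p$. So (i) gives
\begin{equation}\label{eq:centre}
\sum_{k=0}^{pN-1}P(k+\tfrac\alpha2)\frac{(\alpha)_k^d}{k!^d}\equiv
\sum_{k=0}^{N-1}Q(k+\tfrac\beta2)\frac{(\beta)_k^d}{k!^d}\pmod{(pN)^d}.
\end{equation}
For each of the three theorems, it remains to find $Q$ at the centre.

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}
Let $\ba\in\Z_p^6$ be such that $\sigma=\sigma(\ba)=\sum_ia_i$ is an integer.
In this section $\prod'$ denotes a product over the three pairs
$4\leqslant i<j\leqslant6$. For $\sigma\leqslant1$ put
\[
P_\ba(y)=y,\qquad R(\ba)=\sum_{k=0}^{1-\sigma}
\frac{(\sigma-1)_k(a_1+a_2)_k(a_1+a_3)_k(a_2+a_3)_k}
{k!\,\prod'(\sigma-a_i-a_j)_k}.
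\]
For $\sigma\geqslant2$ put
\[
P_\ba(y)=\rho_\ba(y)\,y^3-\rho_\ba(y^3)\,y,\qquad
R(\ba)=\frac{(-1)^\sigma\prod'(1-a_i-a_j)_{\sigma-1}}{(\sigma-1)!}.
\]
Since $w_\ba=y^{2\sigma-6}(1+O(y^{-2}))$, we always have $\rho_\ba(P_\ba)=0$.
If $\sigma=1$, then $\rho_\ba(y)=0$ and $\rho_\ba(y^3)=1$. If $\sigma=2$, then
$\rho_\ba(y)=1$ and
\begin{equation}\label{eq:cubic}
P_\ba(y)=y^3+\frac y3\sum_{i=1}^6B_3(a_i).
\end{equation}
So for $\sigma\in\{1,2\}$ the polynomial $P_\ba$ is monic, and it spans the
kernel of $\rho_\ba$ on odd polynomials of degree at most $3$.

Call $\ba$ \emph{terminating} if $M=-a_1-a_2$ is a non-negative integer and
none of the numbers $2a_1$, $a_1\pm a_i$ $(i\geqslant3)$, $a_i+a_j$
$(3\leqslant i<j)$ is an integer. Then $t_\ba(k)=0$ for $k>M$. We write
$L_\ba(P)=L_\ba(P;M+1)$ and
\[
\Pi(\ba)=\frac{(-1)^M(2a_1)_{M+1}\prod'(\sigma-a_i-a_j)_M}
{2\prod_{i=3}^6(1+a_1-a_i)_M}\ne0.
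\]

\begin{lemma}\label{lem:4}
If $\ba$ is terminating, then $L_\ba(P_\ba)=\Pi(\ba)R(\ba)$.
\end{lemma}

\begin{proof}
For $\sigma\leqslant1$, take $t=2a_1$, $m=1-\sigma$ and $u_i=a_1-a_{i+3}$ in
\eqref{eq:Liu}. The left-hand side becomes $L_\ba(y)/a_1$. On the right,
$u+1-m-2t=a_2+a_3$ and $(a_2+a_3)_M=(-1)^M(1+a_1-a_3)_M$. This gives the claim.

For $\sigma\geqslant1$ consider
\[
\Delta(\ba)=\rho_\ba(y)L_\ba(y^3)-\rho_\ba(y^3)L_\ba(y).
\]
It equals $L_\ba(P_\ba)$ if $\sigma\geqslant2$. If $\sigma=1$, it equals
$-\Pi(\ba)$ by the first case. Let $\ba^+$ arise from $\ba$ by increasing $a_3$
by $1$. Then
\[
\rho_{\ba^+}(P)=\rho_\ba\bigl((y^2-a_3^2)P\bigr),\qquad
L_{\ba^+}(P)=\frac{L_\ba\bigl((y^2-a_3^2)P\bigr)}{a_1^2-a_3^2}.
\]
Both $\rho_\ba$ and $L_\ba$ vanish on $D_\ba1=2(\sigma y^5+E_3y^3+E_5y)$,
where $E_k$ is the $k$-th elementary symmetric function of $\ba$. Modulo the
line spanned by $D_\ba1$, multiplication by $y^2-a_3^2$ acts on the span of
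$y$ and $y^3$ with determinant
\[
a_3^4+\frac{E_3a_3^2+E_5}\sigma=\frac1\sigma\prod_{i\ne3}(a_3+a_i).
\]
(For the equality, evaluate $D_\ba1$ at $y=a_3$.) Put
$J=(a_2+a_3)\prod_{l=4}^6(a_3+a_l)/(a_1-a_3)$. We have shown that
$\Delta(\ba^+)=J\Delta(\ba)/\sigma$. Directly from the definition,
$\Pi(\ba^+)=-J\,\Pi(\ba)/\prod'(\sigma-a_i-a_j)$. Hence
\[
\frac{\Delta(\ba^+)}{\Pi(\ba^+)}
=-\frac{\prod'(\sigma-a_i-a_j)}{\sigma}\cdot\frac{\Delta(\ba)}{\Pi(\ba)},
\]
and the lemma follows by induction on $\sigma$.
\end{proof}

Suppose that $\ba,\bb\in\Z_p^6$ are terminating, with $b_1+b_2=-M'$,
$a_1+a_2=-pM'-n$ and $pb_i-a_i\in\frac n2+\Z$ for all $i$. For an affine form
$\phi(x_1,\dots,x_6)$ write $[\phi]=\gamma(\phi(\ba),\phi(\bb))$. Applying
Lemma~\ref{lem:2} to each of the eight Pochhammer symbols in $\Pi$, we get
\begin{align}
\frac{\Pi(\ba)}{\Pi(\bb)}&=(-1)^{n+1}p\,\frac{[1+x_1-x_2]}{[2x_1]}\notag\\
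&\quad\times\prod_{l=4}^6\frac{[x_3+x_l]}{[x_1+x_2+x_3+x_l]}\,
\prod_{i=3}^6\frac{[1+x_1-x_i]}{[1-x_2-x_i]}.\label{eq:ratio}
\end{align}

We approach the centre of $X$ as follows, for $d=6$ here and for $d=5$ in the
next section. Choose an integer $M'\geqslant0$ that is $p$-adically close to
$-\beta$. Choose $b_1,b_3,\dots,b_{d-1}$ close to $\beta/2$ and, together with
$1$, linearly independent over $\Q$. This is possible because $p$-adic discs
are uncountable. Put $b_2=-M'-b_1$ and determine $b_d$ from $\bb\in X$. We
call such points $\bb$ \emph{special}. The centre is a limit of special points.

Now apply Lemma~\ref{lem:3} with $d=6$, $\tau=2s$ and $P=P_\ba$. Here
$\sigma(\bb)=s$, $\sigma(\ba)=r$, $\beta=s/3$ and $\alpha=r/3$. By (iii) and
(iv), $Q$ is odd of degree at most $3$ and $\rho_\bb(Q)=0$. Hence
\[
Q=\lambda(\bb)P_\bb
\]
for a continuous function $\lambda$ on $X$. If $\bb$ is special, then $\ba$ and
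$\bb$ are terminating, and (i) with $N=M'+1$ reads $L_\ba(P_\ba)=L_\bb(Q)$.
By Lemma~\ref{lem:4},
\begin{equation}\label{eq:lambda}
\lambda(\bb)=\frac{\Pi(\ba)}{\Pi(\bb)}\cdot\frac{R(\ba)}{R(\bb)}.
\end{equation}

Let $\bb$ tend to the centre through special points. Since $2r/3\notin\Z$, we
have $R(\ba)\to R_r$, and likewise $R(\bb)\to R_s\ne0$. For each form $\phi$ in
\eqref{eq:ratio}, the integer $\ell=p\phi(\bb)-\phi(\ba)$ does not depend on
$\bb$. The limits are therefore
\begin{align*}
[1+x_1-x_i]&\to\Gamma_p(1)=-1&&(\ell=p-1),\\
[2x_1],\ [x_3+x_l]&\to\Gamma_p(\alpha)&&(\ell=n),\\
[1-x_2-x_i]&\to\Gamma_p(1-\alpha)=(-1)^{n+1}/\Gamma_p(\alpha)&&(\ell=p-1-n),\\
[x_1+x_2+x_3+x_l]&\to\gamma(2\alpha,2\beta)&&(\ell=2n).
\end{align*}
The last value is $\Gamma_p(2\alpha)$ if $2n<p$, and
$\Gamma_p(2\alpha)/(p(2\beta-1))$ if $2n>p$. As $2\beta-1=(-1)^s/3$, the value
of $\lambda$ at the centre is
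\[
(-1)^np\,\frac{\Gamma_p(\alpha)^6}{\gamma(2\alpha,2\beta)^3}\,\frac{R_r}{R_s}
=(-1)^n\theta\,\frac{\Gamma_p(\frac r3)^6}{\Gamma_p(\frac{2r}3)^3}\,
\frac{R_r}{R_s}.
\]
At the centre we also have $6P_\ba(k+\alpha/2)=P_r(k)$ and
$6P_\bb(k+\beta/2)=P_s(k)$. Multiplying \eqref{eq:centre} by $6$ gives
\eqref{eq:thm1}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}
Apply Lemma~\ref{lem:3} with $d=5$, $\tau=s$ and $P(y)=y$, so that $\beta=s/5$
and $\alpha=r/5$. As $2\sum_ia_i=r\leqslant1$, we have $\rho_\ba(y)=0$, and
hence $\rho_\bb(Q)=0$. Let $\delta=0$ if $s$ is odd and $\delta=1$ if $s$ is
even. Then $n\equiv\delta\pmod2$. By (iii), $z^\delta Q$ is odd of degree at
most $3$.

We add a sixth coordinate, putting $\hat\ba=(\ba,\frac12)$ and
$\hat\bb=(\bb,b_6)$ with $b_6=\frac{1-\delta}2$. The definitions give
\[
t_{\hat\ba}=t_\ba,\qquad
t_{\hat\bb}(k)=\Bigl(\frac{b_1}{k+b_1}\Bigr)^{\delta}t_\bb(k),\qquad
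w_{\hat\bb}(z)=z^{-\delta}w_\bb(z).
\]
Also $\sigma(\hat\ba)=(r+1)/2\leqslant1$ and
$\sigma(\hat\bb)=\lceil s/2\rceil\in\{1,2\}$. Since
$\rho_{\hat\bb}(z^\delta Q)=0$, we have $z^\delta Q=\lambda(\bb)P_{\hat\bb}$
with $\lambda$ continuous. At special points $\hat\ba$ and $\hat\bb$ are
terminating, and the argument for \eqref{eq:lambda} gives
\[
\lambda(\bb)=b_1^\delta\,\frac{\Pi(\hat\ba)}{\Pi(\hat\bb)}\cdot
\frac{R(\hat\ba)}{R(\hat\bb)}.
\]
As $\bb$ tends to the centre, $R(\hat\ba)\to T_r$. By \eqref{eq:ratio},
\[
\frac{\Pi(\hat\ba)}{\Pi(\hat\bb)}\to
\Lambda=\frac{p\,\Gamma_p(\alpha)^4\,\gamma_2\gamma_4}{\gamma_1^2\gamma_3\gamma_5},
\]
where the $\gamma_i=\gamma(x,x')$ and the integers $\ell=px'-x$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
&x&x'&\ell\ \ (s\text{ odd})&\ell\ \ (s\text{ even})\\\hline
\gamma_1&2\alpha&2\beta&2n&2n\\
\gamma_2&\frac{1+\alpha}2&\frac\beta2+b_6&\frac{p-1+n}2&\frac{n-1}2\\
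\gamma_3&\frac{1+3\alpha}2&\frac{3\beta}2+b_6&\frac{p-1+3n}2&\frac{3n-1}2\\
\gamma_4&\frac{1+\alpha}2&1+\frac\beta2-b_6&\frac{p-1+n}2&p+\frac{n-1}2\\
\gamma_5&\frac{1-\alpha}2&1-\frac\beta2-b_6&\frac{p-1-n}2&p-\frac{n+1}2
\end{array}
\]
We have $(sp-1)/5\leqslant n<p$ and $(4-s)n<p$. It follows that
$p\leqslant\ell<2p$ for $\gamma_1$ and $\gamma_3$ when $s\geqslant3$, and for
$\gamma_4$ when $s$ is even. In these cases $\gamma_i=\Gamma_p(x)/(p(x'-1))$.
In all other cases $0\leqslant\ell<p$ and $\gamma_i=\Gamma_p(x)$. Using
$\Gamma_p(\frac{1+\alpha}2)^2=\Gamma_p(\frac{1-\alpha}2)^{-2}$ and
\eqref{eq:cubic}, we obtain the following values at the centre.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
s&\Lambda/H_r&b_1^\delta&R(\hat\bb)&P_{\hat\bb}(z)&Q(z)/(H_rT_r)\\\hline
1&p&1&1&z&pz\\
2&5&\frac15&1&z&1\\
3&\frac2{125}p^4&1&\frac2{125}&z^3+\frac7{100}z&p^4(z^3+\frac7{100}z)\\
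4&\frac9{50}p^3&\frac25&\frac9{125}&z^3+\frac1{25}z&p^3(z^2+\frac1{25})
\end{array}
\]
In each row $10\,Q(k+s/10)=H_rT_rV_s(k)$. Multiplying \eqref{eq:centre} by $10$
gives \eqref{eq:thm2}. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:3}
Put $n=((d-2)p-r)/d$. By the hypotheses, $n$ is an integer with
$0\leqslant n\leqslant p-1$, and $dn$ is even. Apply Lemma~\ref{lem:3} with
$\tau=d-2$ and $P(y)=y$, and work at the centre, where $\alpha=r/d$.

By (iii), $Q$ is odd. Since $r\leqslant2p$, condition \eqref{eq:deg} holds for
$m=3$. So (ii) gives $Q\equiv\kappa z\pmod{p^4}$ for some $\kappa\in\Z_p$. The
series $w_\bb=z^{-2}+\cdots$ has coefficients in $\Z_p$, so
$\rho_\bb(Q)\equiv\kappa\pmod{p^4}$. On the other hand,
$W(a_1)=(-1)^d\Gamma_p(\alpha)^d$ and $\rho_\ba(y)=c_{(r-d+2)/2}(d,\alpha)$.
Hence (iv) gives
\[
\kappa\equiv\frac{(-1)^dp}{\Gamma_p(\alpha)^d}\,c_{(r-d+2)/2}(d,\alpha)
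\pmod{p^4}.
\]
Take $N=1$ in \eqref{eq:centre} and multiply by $2d$. The right-hand side
becomes $(d-2)\kappa$ modulo $p^4$, which proves \eqref{eq:thm3}. \qed

\section{Discussion}\label{sec:disc}
Long and Ramakrishna remarked that \eqref{eq:LR} can fail modulo $p^7$. In the
family \eqref{eq:thm1}, a failure occurs at \emph{every} prime $p\geqslant11$.
Indeed, induction on $N$ gives
\begin{align*}
5S_1(N)+4S_{-2}(N)&=-\frac{3^7}{2^6}\,N^6\,\frac{(-\frac23)_N^6}{N!^6}\\
&\quad\times(189N^4-630N^3+810N^2-480N+112).
\end{align*}
At $N=p\geqslant11$ this has $p$-adic order exactly $6$, because
$(-\frac23)_p/p!$ is a unit. On the other hand, $R_{-2}=\frac54$, and the
right-hand side of \eqref{eq:thm1} for $r=-2$ is exactly $-\frac54$ times the
one for $r=1$. So \eqref{eq:thm1} with $N=1$ fails modulo $p^7$ for $r=1$ or
for $r=-2$.

The condition $n\leqslant p-1$ cannot be relaxed either. If $n=p$, then
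$r=(s-3)p$ and $S_r(p)\equiv r\pmod{p^6}$. For $k\leqslant1-r$, the products
$(\frac r3)_k$ and $(\frac{2r}3)_k$ have the same $p$-adic order, so
$R_r\in\Z_p$. The right-hand side of \eqref{eq:thm1} is then divisible by
$p^4$, and the congruence fails already modulo $p^2$.

For $r\geqslant2$, Theorem~\ref{thm:1} uses a cubic weight, chosen so that
$\rho_\ba$ vanishes on it. For the linear weight $6k+r$ with $r\geqslant2$ we
do not have a closed form modulo $p^6$. Theorem~\ref{thm:3} with $d=6$ gives
one modulo $p^4$ when $p\equiv-r\pmod3$ and $p\geqslant\max(7,r)$. For example,
\[
\sum_{k=0}^{p-1}(6k+2)\frac{(\frac23)_k^6}{k!^6}\equiv
2p\,\Gamma_p(\tfrac13)^6\pmod{p^4}\qquad\text{if $p\equiv1\pmod3$}.
\]
At $p=7$ the left-hand side minus the right-hand side is $-7^4$ modulo $7^5$,
so this modulus cannot be raised in general. We close with two questions.

\begin{problem}
Identify the coefficient of $p^4$ in the last congruence, and determine the
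same sum modulo $p^2$ when $p\equiv2\pmod3$.
\end{problem}

\begin{problem}
Find $q$-analogues of Theorems~\ref{thm:1} and \ref{thm:2}.
\end{problem}

\end{document}
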